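# A least-squares proof of Kalyuzhniy's conservative dilation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalyuzhniy proved that a multiparametric dissipative scattering system has a conservative dilation if and only if its linear pencil belongs to the Schur–Agler class. We give a short, self-contained proof. Its main step is to minimize a sum of two squares and differentiate once. It uses no realization theorem, no separation or extension theorem, and no theory of completely positive maps.

## 1. The theorem

Hilbert spaces are complex and separable, operators are bounded, and "positive" means positive semidefinite. For a tuple $G=(G_1,\dots,G_N)$ and $z\in\mathbb C^N$, write $zG=\sum_k z_kG_k$.

A *system* with state space $\mathcal X$, input space $\mathcal N^-$ and output space $\mathcal N^+$ is given by operators

$$
G_k=\begin{pmatrix}A_k&B_k\\ C_k&D_k\end{pmatrix}:H\to K,
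\qquad H=\mathcal X\oplus\mathcal N^-,\quad K=\mathcal X\oplus\mathcal N^+ .
$$

It is *dissipative* if $\zeta G$ is a contraction for every $\zeta\in\mathbb T^N$, and *conservative* if $\zeta G$ is unitary for every such $\zeta$.

Following [7], a system $\widetilde G$ with the same $\mathcal N^\pm$ and the same $D_k$ is a *dilation* of $G$ if, for each $\zeta\in\mathbb T^N$, its state space splits as $\mathcal D\oplus\mathcal X\oplus\mathcal D_*$ with

$$
(\zeta\widetilde A)\mathcal D\subset\mathcal D,\quad
(\zeta\widetilde C)\mathcal D=0,\quad
(\zeta\widetilde A)^*\mathcal D_*\subset\mathcal D_*,\quad
(\zeta\widetilde B)^*\mathcal D_*=0,
$$

$$
\zeta A=P_{\mathcal X}(\zeta\widetilde A)|_{\mathcal X},\qquad
\zeta B=P_{\mathcal X}(\zeta\widetilde B),\qquad
\zeta C=(\zeta\widetilde C)|_{\mathcal X}.
$$

The spaces $\mathcal D$ and $\mathcal D_*$ may depend on $\zeta$. Read block by block, these conditions say exactly that

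$$
\zeta\widetilde G=\begin{pmatrix}*&*&*\\0&\zeta G&*\\0&0&*\end{pmatrix}:
\mathcal D\oplus H\oplus\mathcal D_*\to\mathcal D\oplus K\oplus\mathcal D_* .
\tag{1}
$$

**Theorem.** *For a system $G$, the following are equivalent.*

- **(a)** *$G$ has a conservative dilation.*
- **(b)** *$\|\sum_kG_k\otimes T_k\|\le1$ for all commuting contractions $T_1,\dots,T_N$ on any Hilbert space.*
- **(c)** *$\|\sum_kG_k\otimes U_k\|\le1$ for all unitary matrices $U_1,\dots,U_N$ of any common size, commuting or not.*

*When they hold, the dilation can be chosen with $\mathcal D$ and $\mathcal D_*$ independent of $\zeta$.*

Condition (b) says that $z\mapsto zG$ belongs to the class $S_N^0(H,K)$ of [7]. The definition there uses $rT_k$ for all $0<r<1$, which makes no difference for a linear function. Thus (a)$\Leftrightarrow$(b) is the main theorem of [7, §4] in full generality. Each condition implies dissipativity, so we need not assume it.

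## 2. Earlier proofs and what is new

**The realization route.** Kalyuzhniy derives both implications from his realization theorem for conservative systems [6], which rests on Agler's theorem [1]. He also characterizes dilations by four families of moment identities, and verifies those identities by induction. Hartz and Wang [5] recently gave a new proof of the Agler decomposition by trace-class duality. This replaces only the first link of that chain.

Ball and Kaliuzhnyi-Verbovetskyi [3] obtain criteria for commutative systems as corollaries of dilation theorems for noncommutative ones. I have not been able to compare with the full text of [3]. For pencils with $N=2$, Kalyuzhniy [8] constructs unitary dilations from the operator Fejér–Riesz theorem.

**The completely bounded route.** The shortest argument I know from existing results is the following, and I take it as the benchmark.

1. Parrott's square-zero matrices [9] turn (b) into complete contractivity of the map $z\mapsto zG$ on $\ell^\infty_N$.
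2. The Wittstock–Haagerup–Paulsen factorization theorem [15, 4, 10] gives $zG=W^*\operatorname{diag}(z_kI)V$ with isometries $V,W$. See also [12] for maps on $\ell^\infty_N$.
3. Attaching two shifts, as in Schäffer's construction [13], gives the dilation.

All the difficulty is in step 2. Its standard proof [10] passes to an auxiliary operator system, applies Arveson's extension theorem, and then applies Stinespring's theorem. Arveson's theorem in turn needs Hahn–Banach, the correspondence between positive functionals and completely positive maps, and a weak limit. The more direct proof in [11, Ch. 3] builds a sublinear functional, applies Hahn–Banach, and constructs Hilbert spaces from the resulting linear functional.

**What is new.** The contribution is the proof of Lemma 1 below. Apart from a square root and a routine weak limit, it replaces all the machinery behind step 2. We solve the factorization problem in the least-squares sense and show that *the square root of a residual is itself the vector on which to test (c)*. The resulting identity (6) forces the residuals to vanish. No functional has to be separated, extended or represented. I have not found this argument in the literature.

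I claim no novelty for the statements of the theorem or the lemmas, or for the devices of Parrott and Schäffer. The positive block matrices used below come from the work of Paulsen and Haagerup. I recall the idea of rescaling an optimal factorization from work on the Haagerup norm of elementary operators; see [2, §5.4] and [14]. There the quantity minimized is a nonsmooth expression in operator norms, and a further convexity argument is needed to find suitable states. With a quadratic objective that step disappears.

## 3. The least-squares lemma

A *completion* of operators $G_1,\dots,G_N:H\to K$ is a family of positive operators

$$
M_k=\begin{pmatrix}R_k&G_k^*\\G_k&S_k\end{pmatrix}\quad\text{on }H\oplus K .
$$

Its *residuals* are

$$
\rho=\sum_kR_k-I,\qquad \sigma=\sum_kS_k-I,
$$

and it is *exact* if both are zero. Splitting $M_k^{1/2}=(V_k\ \ W_k)$ into its two block columns gives

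$$
R_k=V_k^*V_k,\qquad S_k=W_k^*W_k,\qquad G_k=W_k^*V_k. \tag{2}
$$

Conversely, any factorizations $G_k=W_k^*V_k$ give a completion $M_k=(V_k\ \ W_k)^*(V_k\ \ W_k)$.

**Lemma 1.** *If $n\times n$ matrices $G_1,\dots,G_N$ satisfy (c), they have an exact completion.*

*Proof.* **Minimize.** Choose a completion minimizing

$$
f=\operatorname{tr}\rho^2+\operatorname{tr}\sigma^2 .
$$

This is possible because the completions form a closed set, which is nonempty (take $R_k=S_k=\|G_k\|I$), and the inequalities $0\le R_k\le I+\rho$ and $0\le S_k\le I+\sigma$ make the sublevel sets of $f$ bounded.

Write $\rho=\rho_+-\rho_-$ in positive and negative parts. Adding $\rho_-$ to $R_1$ gives another completion and lowers $f$ by $\operatorname{tr}\rho_-^2$. Hence $\rho\ge0$, and likewise $\sigma\ge0$.

**Differentiate.** Take $V_k,W_k$ as in (2). Fix $k$ and a Hermitian $2n\times2n$ matrix $J$. For real $t$, replace $V_k$ by $e^{tJ}V_k$ and $W_k$ by $e^{-tJ}W_k$. This preserves $W_k^*V_k$, so it gives a curve of completions. At $t=0$ we have $\dot\rho=2V_k^*JV_k$ and $\dot\sigma=-2W_k^*JW_k$, so

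$$
0=\dot f=4\operatorname{tr}\big[J\,(V_k\rho V_k^*-W_k\sigma W_k^*)\big].
$$

Since $J$ is an arbitrary Hermitian matrix,

$$
V_k\rho V_k^*=W_k\sigma W_k^*. \tag{3}
$$

Taking traces and summing over $k$ gives

$$
\operatorname{tr}(\rho+\rho^2)=\operatorname{tr}(\sigma+\sigma^2). \tag{4}
$$

**Test.** By (3), the map $\rho^{1/2}V_k^*x\mapsto\sigma^{1/2}W_k^*x$ is a well-defined isometry between subspaces of $\mathbb C^n$. Extend it to a unitary matrix $U_k^*$. Then $V_k\rho^{1/2}U_k=W_k\sigma^{1/2}$. Multiply on the left by $W_k^*$ and sum over $k$:

$$
\sum_kG_k\,\rho^{1/2}\,U_k=(I+\sigma)\sigma^{1/2}. \tag{5}
$$

In the Hilbert–Schmidt norm $\|\cdot\|_2$, equations (5) and (4) give

$$
\begin{aligned}
\Big\|\sum_kG_k\rho^{1/2}U_k\Big\|_2^2-\|\rho^{1/2}\|_2^2
&=\operatorname{tr}(\sigma+2\sigma^2+\sigma^3)-\operatorname{tr}\rho\\
&=\operatorname{tr}(\rho^2+\sigma^2+\sigma^3).
\end{aligned}
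\tag{6}
$$

Under the isometric identification $xy^{\mathsf T}\leftrightarrow x\otimes y$, the map $Y\mapsto\sum_kG_kYU_k$ is the operator $\sum_kG_k\otimes U_k^{\mathsf T}$. It is a contraction by (c), so the left side of (6) is at most zero. Since $\rho,\sigma\ge0$, it follows that $\rho=\sigma=0$. ∎

**Lemma 2.** *If operators $G_1,\dots,G_N:H\to K$ satisfy (c), they have an exact completion.*

*Proof.* Fix an orthonormal basis of $H$. Let $a_n:\mathbb C^n\to H$ send the $j$-th standard vector to the $j$-th basis vector, or to $0$ if $j>\dim H$. Define $b_n:\mathbb C^n\to K$ in the same way. These maps are contractions, and the projections $P_n=a_na_n^*$ and $Q_n=b_nb_n^*$ tend strongly to the identities.

The matrices $b_n^*G_ka_n$ satisfy (c), so Lemma 1 gives them an exact completion. Multiply it by $a_n\oplus b_n$ on the left and by $(a_n\oplus b_n)^*$ on the right. We obtain

$$
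\begin{pmatrix}R_k^{(n)}&P_nG_k^*Q_n\\Q_nG_kP_n&S_k^{(n)}\end{pmatrix}\ge0,
\qquad \sum_kR_k^{(n)}=P_n,\qquad\sum_kS_k^{(n)}=Q_n .
$$

All the $R_k^{(n)}$ and $S_k^{(n)}$ lie between $0$ and $I$. A diagonal argument on their matrix entries gives a subsequence along which they all converge in the weak operator topology. Weak limits preserve positivity and finite sums, and $Q_nG_kP_n\to G_k$. The limit is therefore an exact completion. ∎

## 4. Proof of the theorem

**(a)$\Rightarrow$(b).** Let $\widetilde G$ be a conservative dilation. Comparing Fourier coefficients in $(\zeta\widetilde G)^*(\zeta\widetilde G)=I$ gives $\widetilde G_j^*\widetilde G_k=0$ for $j\ne k$, and $\sum_k\widetilde G_k^*\widetilde G_k=I$. Hence, for any contractions $T_k$,

$$
\Big(\sum_k\widetilde G_k\otimes T_k\Big)^*\Big(\sum_k\widetilde G_k\otimes T_k\Big)
=\sum_k\widetilde G_k^*\widetilde G_k\otimes T_k^*T_k\le I .
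$$

By (1), $G_k=P_K\widetilde G_k|_H$. So $\sum_kG_k\otimes T_k$ is a compression of a contraction.

**(b)$\Rightarrow$(c).** Put $T_k=U_k\otimes\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. These contractions commute, because every product $T_jT_k$ is zero. Thus

$$
\Big\|\sum_kG_k\otimes U_k\Big\|=\Big\|\sum_kG_k\otimes T_k\Big\|\le1 .
$$

**(c)$\Rightarrow$(a).** Take an exact completion from Lemma 2 and factor it as in (2). Put $E=(H\oplus K)^N$, and let $V:H\to E$ and $W:K\to E$ be the columns with entries $V_k$ and $W_k$. Exactness says that $V$ and $W$ are isometries. With $Z(z)=\operatorname{diag}(z_1I,\dots,z_NI)$ on $E$, we have

$$
zG=W^*Z(z)V .
$$

Let $\mathcal D=\ell^2(\mathbb Z_+;\ker W^*)$ and $\mathcal D_*=\ell^2(\mathbb Z_+;\ker V^*)$. For $(d,h,c)\in\mathcal D\oplus H\oplus\mathcal D_*$, put $e=Z(z)(Vh+c_0)$ and define

$$
(z\widetilde G)(d,h,c)=
\Big(\big((I-WW^*)e,\ z_1d_0,\ z_1d_1,\dots\big),\ \ W^*e,\ \ (z_1c_1,\ z_1c_2,\dots)\Big).
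$$

The right side lies in $\mathcal D\oplus K\oplus\mathcal D_*$ and is linear in $z$. So this defines a system $\widetilde G$ with the separable state space $\mathcal D\oplus\mathcal X\oplus\mathcal D_*$.

*It is conservative.* For $z\in\mathbb T^N$, the map $(h,c_0)\mapsto e$ is unitary from $H\oplus\ker V^*$ onto $E$. The map $e\mapsto((I-WW^*)e,\,W^*e)$ is unitary from $E$ onto $\ker W^*\oplus K$. The remaining input coordinates are shifted onto the remaining output coordinates and multiplied by the unimodular number $z_1$. Hence $z\widetilde G$ is unitary.

*It is a dilation.* If $c=0$, the last component of the output is $0$, and the middle component is $W^*Z(z)Vh=(zG)h$, whatever $d$ is. This is exactly the form (1), with $\mathcal D$ and $\mathcal D_*$ independent of $z$. In particular $\widetilde D_k=D_k$. ∎

## 5. Dependence on the number of parameters

The last theorem of [7] is deduced there from the von Neumann and Andô inequalities and a separately published counterexample. Condition (c) reduces it to two standard observations.

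**Corollary.** *Every dissipative $N$-parametric system has a conservative dilation if and only if $N\le2$.*

*Proof.* For $N=1$, condition (c) just says $\|G_1\|\le1$. For $N=2$, multiply $G_1\otimes U_1+G_2\otimes U_2$ on the left by $I\otimes U_1^*$ and diagonalize the unitary matrix $U_1^*U_2$. The result is a direct sum of operators $G_1+\lambda G_2$ with $|\lambda|=1$, so dissipativity implies (c).

For $N\ge3$, let

$$
F_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
F_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
F_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$

and $F_k=0$ for $k>3$. Put $m=\max_{\zeta\in\mathbb T^N}\|\zeta F\|$. Then $0<m<3$, since equality in the triangle inequality would give a common eigenvector of $F_2$ and $F_3$, and there is none.

The matrices $G_k=F_k/m$ define a dissipative system with $\mathcal X=\mathcal N^\pm=\mathbb C$. Take $U_k=F_k$ for $k\le3$ and $U_k=I$ otherwise. For $k\le 3$, the matrix $F_k\otimes F_k$ fixes $e_1\otimes e_1+e_2\otimes e_2$, where $e_1,e_2$ is the standard basis. Hence $\|\sum_kG_k\otimes U_k\|\ge3/m>1$, and (c) fails. ∎

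## References

These are cited for credit and comparison. No result from them is assumed in the proofs.

1. J. Agler, *On the representation of certain holomorphic functions defined on a polydisc*, Oper. Theory Adv. Appl. 48, Birkhäuser, 1990, 47–66.
2. P. Ara and M. Mathieu, *Local Multipliers of C\*-Algebras*, Springer, 2003.
3. J. A. Ball and D. S. Kaliuzhnyi-Verbovetskyi, *Conservative dilations of dissipative multidimensional systems: the commutative and non-commutative settings*, Multidimens. Syst. Signal Process. 19 (2008), 79–122.
4. U. Haagerup, *Injectivity and decomposition of completely bounded maps*, Lecture Notes in Math. 1132, Springer, 1985, 170–222.
5. M. Hartz and Y. Wang, *On the Schur–Agler norm*, arXiv:2602.14047 (2026).
6. D. S. Kalyuzhniy, *Multiparametric dissipative linear stationary dynamical scattering systems: discrete case*, J. Operator Theory 43 (2000), 427–460.
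7. D. S. Kalyuzhniy, *Multiparametric dissipative linear stationary dynamical scattering systems: discrete case, II: Existence of conservative dilations*, Integral Equations Operator Theory 36 (2000), 107–120; arXiv:math/9810119.
8. D. S. Kalyuzhniy, *On the extension of B. Sz.-Nagy's dilation theorem to linear pencils of operators*, arXiv:math/0002234.
9. S. Parrott, *Unitary dilations for commuting contractions*, Pacific J. Math. 34 (1970), 481–490.
10. V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
11. G. Pisier, *Similarity Problems and Completely Bounded Maps*, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.
12. G. Pisier, *A simple proof of a theorem of Kirchberg and related results on C\*-norms*, J. Operator Theory 35 (1996), 317–335; arXiv:math/9512205.
13. J. J. Schäffer, *On unitary dilations of contractions*, Proc. Amer. Math. Soc. 6 (1955), 322.
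14. R. M. Timoney, *Computing the norms of elementary operators*, Illinois J. Math. 47 (2003), 1207–1226.
15. G. Wittstock, *Ein operatorwertiger Hahn–Banach Satz*, J. Funct. Anal. 40 (1981), 127–150.
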